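\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title{Affine perturbations of meromorphic maps:\\ Persistently empty Fatou sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a transcendental meromorphic function $f$ such that the Julia set of $af+b$ is the whole sphere for an open set of parameters $(a,b)\in\C^2$. In particular, the family $\lambda f$ contains an open set of maps without attracting cycles. Moreover, these maps are quasiconformally conjugate to each other, and all their finite singular values escape.
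\end{abstract}

\section{Introduction and main results}

This paper is about the families
$$f_{a,b}(z)=af(z)+b\quad\text{for}\quad a\in\C\setminus\{0\},\ b\in\C,$$
where $f$ is a fixed transcendental meromorphic function (see \cite{Ber} for background). Their slices $\lambda f$ and $f+\lambda$ include the exponential, sine and tangent families. In each of these three families there are many parameters for which the Julia set is the whole sphere $\Ch$, and it is a basic question whether this can happen on an open set of parameters. For $\lambda e^z$, a negative answer is equivalent to density of hyperbolicity; see \cite{Ben}.

The known results point towards instability. Devaney \cite{Dev} proved that $e^z$ is structurally unstable, and this was extended to other exponential maps by Ye \cite{Ye} and by Urba\'nski and Zdunik \cite{UZ}. Misiurewicz entire functions with finitely many singular values are limits of hyperbolic ones \cite{AC}. To our knowledge, no function $f$ was known for which the answer is positive, even in one of the slices. We show that such functions exist.

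\begin{theorem}\label{thm1}
There is a transcendental meromorphic function $f$ such that the Julia set of $af+b$ is $\Ch$ whenever $|a-1|<1/2$ and $|b|<1$.
\end{theorem}

Some comments are in order.

\begin{remark}~
\begin{itemize}
\item If $A$ and $B$ are affine, then $A\circ f\circ B$ is conjugate to $B\circ A\circ f$. So the Fatou set remains empty under all small affine changes of both the variable and the value of $f$.

\item It was known that hyperbolicity need not be dense when the singular set is large \cite{RvS}. Astorg, Benini and Fagella \cite{ABF} showed that an active singular value in the interior of the singular set gives an open set of bifurcations. Our example is of the opposite kind: its finite singular values form a discrete set, and the parameters in Theorem \ref{thm1} are stable.

\item The conclusion cannot hold for all $(a,b)$. Indeed, $f$ has a critical point $\zeta$, and this point is superattracting when $af(\zeta)+b=\zeta$.
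\end{itemize}
\end{remark}

A point is \emph{escaping} if all its iterates are finite and tend to $\infty$. Our second result describes the maps in Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
The function $f$ can be chosen so that its poles are simple, it has no finite asymptotic values, and its critical values do not accumulate in $\C$. Moreover, for $|a-1|<1/2$ and $|b|<1$, all critical points of $af+b$ are escaping, the map $af+b$ is quasiconformally conjugate to $f$, and it carries an invariant line field on its Julia set.
\end{theorem}

An entire function with an invariant line field on its Julia set was first constructed by Eremenko and Lyubich \cite{EL}. A line field produces some quasiconformal deformation of the map, whereas Theorem \ref{thm2} realizes a prescribed family of deformations. For conditions which exclude line fields, see Rempe \cite{Rem} and Rempe and van Strien \cite{RvS}.

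\begin{remark}
Our function has infinitely many poles and an unbounded set of critical values, and both are used in the proof. We do not obtain an entire example, and the results do not decide density of hyperbolicity for functions with finitely many singular values.
\end{remark}

The function $f$ is a limit of rational maps. The method of successive approximation goes back to \cite{EL}; see \cite{MRW} for meromorphic functions. Bishop and Lazebnik showed how to control critical values in approximation \cite{BL2} and how to prescribe the postsingular dynamics of a single meromorphic map \cite{BL1}. Here we have to make the prepoles dense while keeping every critical orbit away from the poles for an open set of parameters. The main step is Proposition \ref{cancel}. Up to an arbitrarily small error, it allows any point moving holomorphically with $(a,b)$ to be sent by an iterate to a point that does not move. A new pole can then be placed there.

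\section{Preliminaries}

This section collects some facts about smooth holomorphic motions of the plane.

We begin with notation. Put $D(p,r)=\{z:|z-p|<r\}$ and $D(r)=D(0,r)$. We write $t=(a,b)$, $t_0=(1,0)$ and
$$\Lambda=\{(a,b):|a-1|\le 1/2,\ |b|\le 1\},\qquad M_t(z)=az+b.$$
For a meromorphic function $g$ we put $g_t=M_t\circ g$. A \emph{critical point} is a zero of $g'$; the maps which we iterate will have only simple poles. A \emph{prepole of order $n\ge0$} is a point $z\in\C$ such that $g^n(z)$ is a pole of $g$ in $\C$. Convergence of meromorphic functions refers to the spherical metric. ``Near a set'' means on some neighborhood of it. Finally, we fix $K=10^9$.

\begin{definition}
A \emph{motion} is a $C^\infty$ map $(t,z)\mapsto H_t(z)$ from $U\times\C$ to $\C$, where $U$ is a convex open neighborhood of $\Lambda$, with the following properties. It is holomorphic in $t$, the map $H_{t_0}$ is the identity, $H_t$ is a diffeomorphism of $\C$ for $t\in\Lambda$, and there is a compact set outside of which every $H_t$ is the identity. The motion is \emph{supported in} an open set $O$ if this compact set can be taken in $O$.
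\end{definition}

We shrink $U$ whenever necessary. If $H$ is supported in $O$, then $H_t(O)=O$ for $t\in\Lambda$. A local diffeomorphism of $\C$ which is the identity outside a compact set is a covering map, and hence a diffeomorphism. So to verify that $H_t$ is a diffeomorphism, it suffices to check that its real derivative $DH_t$ is invertible.

\begin{lemma}\label{cutoff}
Let $r\ge1$ and $r'\ge K^2r$. There is a motion $L$ supported in $\{r<|z|<r'\}$ such that $L_t=M_t$ near $\{Kr\le|z|\le r'/K\}$.
\end{lemma}

\begin{proof}
Since $\log K>20$, there is a smooth radial function $s:\C\to[0,1]$ which has compact support in the first annulus, equals $1$ near the second, and satisfies $|z||\nabla s|\le1/10$. Put
$$L_t(z)=z+s(z)\bigl((a-1)z+b\bigr).$$
For $t\in\Lambda$ we have $\|DL_t-I\|\le 1/2+3/20<1$.
\end{proof}

\begin{lemma}\label{rigid}
Let $H$ be a motion supported in $O$ with $H_t(p)=p$ for all $t\in\Lambda$, and let $\delta>0$. There is a motion supported in $O$ which equals $H$ outside $D(p,\delta)$ and is the identity near $p$.
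\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a smooth function $s:\C\to[0,1]$ which is $0$ near $p$, is $1$ outside $D(p,\delta)$, and satisfies $|z-p||\nabla s|\le\varepsilon$. A slowly varying function of $\log|z-p|$ will do. Put
$$\widetilde H_t(z)=H_{t'}(z),\qquad t'=t_0+s(z)(t-t_0).$$
This is holomorphic in $t$, and $t'\in\Lambda$ if $t\in\Lambda$. As $H_t(p)=p$, we have $|\partial_tH_t(z)|\le C|z-p|$ on $\Lambda\times\C$. Therefore
$$D\widetilde H_t(z)=(DH_{t'})(z)+\mathcal O(\varepsilon)$$
uniformly. The inverses of the matrices $(DH_{t'})(z)$ are uniformly bounded, so $\widetilde H$ is a motion for small $\varepsilon$.
\end{proof}

The last lemma of this section will absorb the errors of approximation.

\begin{lemma}\label{perturb}
Let $H$ be a motion supported in $O$, let $V\subset\C$ be open, and let $\Phi_t(v)$ be holomorphic on $U\times V$. Suppose that $\Phi_{t_0}:V\to O$ is injective and that $\Phi_t=H_t\circ\Phi_{t_0}$. Let $\Phi^N$ be holomorphic functions converging to $\Phi$ locally uniformly on $U\times V$, and let $V_1\Subset V$. Then, for large $N$, the map $\Phi^N_{t_0}$ is injective on $V_1$, and there is a motion $H^N$ supported in $O$ with $\Phi^N_t=H^N_t\circ\Phi^N_{t_0}$ on $V_1$.
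\end{lemma}

\begin{proof}
Choose an open set $V_2$ with $V_1\Subset V_2\Subset V$, and a smooth function $\kappa$ which has compact support in $\Phi_{t_0}(V_2)$ and equals $1$ near $\Phi_{t_0}(\overline{V_1})$. For large $N$, the map $\Phi^N_{t_0}$ is injective on $V_2$, and its inverse converges to $\Phi_{t_0}^{-1}$ near the support of $\kappa$. Put
$$H^N_t=H_t+\kappa\cdot\left(\Phi^N_t\circ(\Phi^N_{t_0})^{-1}-\Phi_t\circ\Phi_{t_0}^{-1}\right).$$
The added term is holomorphic in $t$, vanishes for $t=t_0$, and tends to $0$ in $C^1$, uniformly for $t\in\Lambda$. So $H^N$ is a motion for large $N$. Where $\kappa=1$, it equals $\Phi^N_t\circ(\Phi^N_{t_0})^{-1}$.
\end{proof}

\section{Chains of annuli and gluing}

In this section we introduce the model maps, which are univalent on consecutive round annuli. We show that they can cancel the dependence of an orbit on the parameter. Then we glue them into a rational map with controlled critical values.

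\subsection{Chains}

\begin{definition}
Let $1\le r_0<r_1$. A \emph{chain starting at $(r_0,r_1)$} is a finite, possibly empty, sequence of Laurent polynomials $h_1,\dots,h_k\in\C[z,1/z]$ with the following property. If we define recursively
$$A_j=\{r_{j-1}\le|z|\le r_j\},\qquad r_{j+1}=K\max_{A_j}|h_j|,$$
then $h_j$ is injective near $A_j$ and $|h_j|\ge Kr_j$ on $A_j$ for $1\le j\le k$.
\end{definition}

The chain \emph{ends at} $(r_k,r_{k+1})$, and it can be continued by any chain starting there. We have
\begin{equation}\label{next}
M_t(h_j(A_j))\subset\intr A_{j+1}\quad\text{for } t\in\Lambda.
\end{equation}
The \emph{transition map} of the chain is the rational map
$$\Psi_t=M_t\circ h_k\circ\dots\circ M_t\circ h_1:\Ch\to\Ch.$$
For the empty chain it is the identity. Motions can be carried along a chain.

\begin{lemma}\label{transport}
Let $H$ be a motion supported in $\intr A_j$, where $1\le j\le k$. There is a motion $\widetilde H$ supported in $\intr A_{j+1}$ such that
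\begin{equation}\label{equiv}
\widetilde H_t\circ h_j=M_t\circ h_j\circ H_t\quad\text{near } A_j.
\end{equation}
In particular, $\widetilde H_t=M_t$ near $h_j(\partial A_j)$.
\end{lemma}

\begin{proof}
Let $L$ be given by Lemma \ref{cutoff} for the radii $r_j$ and $r_{j+1}$, so that $L_t=M_t$ near $h_j(A_j)$. Put $\widetilde H_t=M_t\circ h_j\circ H_t\circ h_j^{-1}$ on $h_j(A_j)$ and $\widetilde H_t=L_t$ elsewhere. Both formulas are holomorphic in $t$, and they agree near $h_j(\partial A_j)$. For $t\in\Lambda$, the map $h_j\circ H_t\circ h_j^{-1}$ extends by the identity to a diffeomorphism of $\C$, and $\widetilde H_t$ is this diffeomorphism followed by $L_t$.
\end{proof}

\subsection{Cancelling the parameter}

By a \emph{coordinate} we mean a map $\nu(z)=\alpha z+\gamma$ or $\nu(z)=\alpha/z+\gamma$ with $\alpha\ne0$. For $c>0$ and a polynomial $P$, consider the two families of affine maps
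\begin{equation}\label{moves}
T_t(u)=a(u+c)\qquad\text{and}\qquad T_t(u)=u-\frac{P(ac+b)}{a}.
\end{equation}
In suitable coordinates, both are limits of transition maps.

\begin{lemma}\label{realize}
Let $1\le r_0<r_1$ and let $\nu$ be a coordinate. Then the following holds for all sufficiently large $c$. For each family $T_t$ in \eqref{moves}, each compact set $E\subset\C$ and each $\varepsilon>0$, there are a chain starting at $(r_0,r_1)$ and a coordinate $\tilde\nu$ such that
$$\left|\tilde\nu\circ\Psi_t\circ\nu^{-1}(u)-T_t(u)\right|<\varepsilon\quad\text{for }(t,u)\in\Lambda\times E.$$
\end{lemma}

\begin{proof}
Let $c>Kr_1+1+\max_{A_1}|\nu|$. For the first family, take $h_1=C(\nu+c)$ and $\tilde\nu(z)=z/C$ with $C$ large. Then $h_1$ is a chain, and
$$\tilde\nu\circ\Psi_t\circ\nu^{-1}(u)=a(u+c)+b/C.$$

For the second family we use four maps:
$$h_1=c+\sigma\nu,\qquad h_2(z)=\frac Cz\left(1+\sigma\frac{P(z)}z\right),\qquad h_3(z)=c'-\frac Cz,\qquad h_4(z)=\frac{C'}z.$$
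We first choose $\sigma>0$ small, and then choose $C$, $c'$ and $C'$ large, in this order. For small $\sigma$ we have $Kr_1\le|h_1|\le c+1$ on $A_1$. So $A_2$ lies in a compact annulus which does not depend on $\sigma$. Near this annulus $h_2/C\to1/z$ as $\sigma\to0$. Hence $h_2$ is injective and has no zeros near $A_2$ for small $\sigma$. The maps $h_1,h_3,h_4$ are M\"obius, and the lower bounds for $|h_2|,|h_3|,|h_4|$ hold once $C,c',C'$ are large enough. Thus we have a chain.

Put $\beta=b/a$, $z_0=\nu^{-1}(u)$ and $z_j=M_t(h_j(z_{j-1}))$. The following limits and estimates are uniform on $\Lambda\times E$. We have $z_1=a(c+\sigma u+\beta)$, which is bounded away from $0$ for small $\sigma$. Therefore
\begin{equation}\label{first}
\lim_{C\to\infty}\frac C{z_2}=\frac{c+\sigma u+\beta}{1+\sigma P(z_1)/z_1}=c+\beta+\sigma\left(u-\frac{P(ac+b)}a\right)+\mathcal O(\sigma^2).
\end{equation}
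Next, $z_3=a(c'+\beta-C/z_2)$ and $z_4=aC'/z_3+b$. Hence
\begin{equation}\label{second}
\lim_{C'\to\infty}\frac{C'}{z_4}=\frac{z_3}a=c'+\beta-\frac C{z_2}.
\end{equation}
Let $\tilde\nu(z)=(c'-c-C'/z)/\sigma$. By \eqref{second}, $\tilde\nu(z_4)$ tends to $(C/z_2-c-\beta)/\sigma$ as $C'\to\infty$. By \eqref{first}, this tends to $T_t(u)+\mathcal O(\sigma)$ as $C\to\infty$. So the constants can be chosen in the stated order to give $|\tilde\nu(z_4)-T_t(u)|<\varepsilon$.
\end{proof}

These two families are enough to cancel any holomorphic function of the parameter.

\begin{proposition}[Cancellation]\label{cancel}
Let $R$ be holomorphic near $\Lambda$. For all $1\le r_0<r_1$, every coordinate $\nu$ and every $\varepsilon>0$, there are a chain starting at $(r_0,r_1)$ and a function $\psi$, holomorphic near $\Lambda$, such that $|\psi-R|<\varepsilon$ on $\Lambda$ and
$$\Psi_t\bigl(\nu^{-1}(\psi(t))\bigr)\quad\text{does not depend on } t\in\Lambda.$$
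\end{proposition}

\begin{proof}
Let $\G$ be the set of functions $R$ for which the statement holds. The empty chain shows that $0\in\G$. Also, a function which is holomorphic near $\Lambda$ and is a uniform limit on $\Lambda$ of elements of $\G$ belongs to $\G$. We first prove the following criterion.

\medskip\noindent
$(*)$ \emph{Suppose that for every $\varepsilon>0$ and for arbitrarily large $c$ there are a family $T_t$ in \eqref{moves} and a function $\widetilde R\in\G$ with $|T_t(R(t))-\widetilde R(t)|<\varepsilon/8$ on $\Lambda$. Then $R\in\G$.}
\medskip

Let $r_0,r_1,\nu$ and $\varepsilon$ be given, and choose $T_t$ and $\widetilde R$ with $c$ so large that Lemma \ref{realize} applies. We get a chain and a coordinate $\tilde\nu$ such that $\Theta_t=\tilde\nu\circ\Psi_t\circ\nu^{-1}$ satisfies
$$|\Theta_t(u)-T_t(u)|<\varepsilon/8\quad\text{for } t\in\Lambda,\ |u-R(t)|\le\varepsilon.$$
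Since $\widetilde R\in\G$, there are a second chain, starting where the first one ends, and a function $\tilde\psi$ with $|\tilde\psi-\widetilde R|<\varepsilon/8$, such that the second transition map sends $\tilde\nu^{-1}(\tilde\psi(t))$ to a constant. On the circle $|u-R(t)|=\varepsilon$ we have $|T_t(u)-T_t(R(t))|\ge\varepsilon/2$, while
$$\left|\bigl(\Theta_t(u)-\tilde\psi(t)\bigr)-\bigl(T_t(u)-T_t(R(t))\bigr)\right|<3\varepsilon/8.$$
By Rouch\'e's theorem, the equation $\Theta_t(u)=\tilde\psi(t)$ has exactly one solution $u=\psi(t)$ inside the circle, and this solution is simple. So $\psi$ is holomorphic near $\Lambda$. Joining the two chains proves $(*)$.

Let $\Delta=\{|a-1|\le1/2\}$, and let $\PP_n$ be the space of functions $\sum_{i=0}^nR_i(a)b^i$ with $R_i$ holomorphic near $\Delta$. We show by induction that $\PP_n\subset\G$.

Let $R\in\PP_0$. Choose a polynomial $Q$ such that $Q(a)$ is close to $aR(a)$ on $\Delta$, and put $P(z)=Q(z/c)$. Then
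$$R(a)-\frac{P(ac+b)}a=R(a)-\frac{Q(a+b/c)}a$$
is as small as we wish when $c$ is large. So $(*)$ applies with $\widetilde R=0$.

Now let $n\ge1$ and suppose that $\PP_{n-1}\subset\G$. We claim that
\begin{equation}\label{claim}
a^{-1}Q(1/a)\,b^n+\PP_{n-1}\subset\G\quad\text{for every polynomial } Q.
\end{equation}
This holds for $Q=0$. Otherwise write $Q(x)=q+xQ_1(x)$ and assume, by induction on the degree, that \eqref{claim} holds for $Q_1$. Put
$$\mathcal E=a^{-2}Q_1(1/a)\,b^n+\PP_{n-1}.$$
If $R\in\mathcal E$, then $a(R+c)\in a^{-1}Q_1(1/a)b^n+\PP_{n-1}$ for every $c$, because $n\ge1$. So $\mathcal E\subset\G$ by $(*)$. If $R$ belongs to the left-hand side of \eqref{claim}, then $R-q(ac+b)^n/a\in\mathcal E$ for every $c$. Another application of $(*)$ gives \eqref{claim}.

The map $a\mapsto1/a$ sends $\Delta$ onto a closed disk in $\C$. So every function holomorphic near $\Delta$ is a uniform limit on $\Delta$ of functions $a^{-1}Q(1/a)$, and \eqref{claim} gives $\PP_n\subset\G$. Finally, a function holomorphic near $\Lambda$ is the uniform limit on $\Lambda$ of its Taylor polynomials at $t_0$.
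\end{proof}

\subsection{Gluing: critical values}

Let $h_1,\dots,h_k$ be a chain starting at $(r_0,r_1)$ with $k\ge1$, and let $p\in\intr A_k$. Let $h_0=g$ be a non-constant rational map whose poles in $\C$ are simple and lie in $D(r_0)$, and suppose that $|g|<r_1$ on $\partial D(r_0)$. The \emph{model map} $h$ is equal to $g$ on $D(r_0)$, to $h_j$ on $\intr A_j$ for $1\le j<k$, and to $h_k$ on $\{|z|>r_{k-1}\}$. Define
\begin{equation}\label{GN}
G_N(z)=g(z)+\sum_{j=1}^k\bigl(h_j(z)-h_{j-1}(z)\bigr)\frac{z^N}{z^N+r_{j-1}^N}+\frac1{N(z-p)}.
\end{equation}
Then $G_N\to h$ locally uniformly in the complement of
$$Z=\{p\}\cup\bigcup_{j=0}^{k-1}\partial D(r_j).$$
For large $N$, the factor $z^N$ removes the poles of $h_1,\dots,h_k$ at the origin. So the poles of $G_N$ in $\C$ are simple and lie in $D(r_k)$, and $p$ is one of them.

\begin{lemma}\label{glue}
Suppose that, along a sequence $N\to\infty$, critical points $z_N$ of $G_N$ converge to $z_*\in\C$. Then either $z_*$ is a critical point of $g$ in $D(r_0)$ and $G_N(z_N)\to g(z_*)$, or all limit points of $G_N(z_N)$ belong to
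$$g(\partial D(r_0))\cup\bigcup_{j=1}^kh_j(\partial A_j)\cup\{h_k(p)\}.$$
\end{lemma}

\begin{proof}
If $z_*\notin Z$, then $h$ is not locally injective at $z_*$, by Hurwitz's theorem. This gives the first alternative.

Let $z_*=p$. Near $p$ we have $G_N=h_k+E_N+1/(N(z-p))$, where $E_N$ is holomorphic and tends to $0$. The equation $G_N'(z_N)=0$ shows that $1/(N(z_N-p)^2)$ is bounded. Hence $1/(N(z_N-p))\to0$ and $G_N(z_N)\to h_k(p)$.

Finally, let $|z_*|=r_{j-1}$ with $1\le j\le k$. Near this circle,
$$G_N=h_{j-1}+(h_j-h_{j-1})\chi+E_N,\qquad\chi(z)=\frac{z^N}{z^N+r_{j-1}^N},$$
where again $E_N$ is holomorphic and tends to $0$. On the circle we have $|h_{j-1}|<r_j<|h_j|$, so $h_j-h_{j-1}$ is bounded away from $0$ near it. Since $\chi'=N\chi(1-\chi)/z$, the equation $G_N'(z_N)=0$ gives
$$N|\chi(z_N)||1-\chi(z_N)|\le C\bigl(1+|\chi(z_N)|\bigr)$$
with $C$ independent of $N$. For large $N$ this excludes $|\chi(z_N)|\ge2$, and it then shows that $\chi(z_N)$ can accumulate only at $0$ and $1$. Thus $G_N(z_N)$ can accumulate only at $h_{j-1}(z_*)$ and $h_j(z_*)$.
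\end{proof}

\section{Prepoles can be made dense}

We now construct the function. Both theorems will be deduced from the following result.

\begin{proposition}\label{main}
There is a transcendental meromorphic function $f$ with the following properties.
\begin{itemize}
\item[(1)] Its poles are simple, it has no finite asymptotic values, and its critical values do not accumulate in $\C$.
\item[(2)] For every $t\in\Lambda$, all critical points of $f_t$ are escaping.
\item[(3)] It has infinitely many poles, and its prepoles are dense in $\C$.
\end{itemize}
\end{proposition}

We first describe the finite stages of the construction. Let $r\ge1$, and let $g$ be a non-constant rational map whose poles in $\C$ are simple and lie in $D(r)$. Put
$$S(g,r)=g(\partial D(r))\cup\{g(\zeta):\zeta\in D(r),\ g'(\zeta)=0\},\qquad\xi_j(t,v)=g_t^j(M_t(v)).$$
The set $S(g,r)$ is compact and has zero area.

\begin{definition}\label{adm}
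The pair $(g,r)$ is \emph{admissible} if there are an open set $V\supset S(g,r)$, a locally constant function $m:V\to\{0,1,2,\dots\}$ and a motion $H$ supported in $\{|z|>r\}$ such that the following hold.
\begin{itemize}
\item[(a)] For $(t,v)\in\Lambda\times V$ and $m=m(v)$,
$$|\xi_0(t,v)|<\dots<|\xi_{m-1}(t,v)|<r<|\xi_m(t,v)|<\infty.$$
For $m=0$ this means that $|\xi_0(t,v)|>r$.
\item[(b)] We have $m=0$ on $g(\partial D(r))$.
\item[(c)] The maps $\Phi_t(v)=\xi_{m(v)}(t,v)$ satisfy $\Phi_t=H_t\circ\Phi_{t_0}$ on $V$, and $\Phi_{t_0}$ is injective.
\end{itemize}
\end{definition}

By Lemma \ref{cutoff}, the pair $(z+2K,1)$ is admissible with $m=0$. We will need the following standard consequence of the Schwarz lemma.

\begin{lemma}\label{exit}
If $(g,r)$ is admissible, then the set $E$ of points whose orbit under $g$ stays in $D(r)$ has empty interior.
\end{lemma}

\begin{proof}
We may assume that $E\ne\emptyset$. Let $\Omega_n$ be the set of $z$ with $z,g(z),\dots,g^n(z)\in D(r)$. By (a) and (b), $|g|>r$ on $\partial D(r)$. It follows that $\overline{\Omega_{n+1}}\subset\Omega_n$, that $g:\Omega_{n+1}\to\Omega_n$ is proper, and that $E$ is compact. By (a), we can fix $n$ such that $\Omega_{n+1}$ contains no critical point. Then $g$ is a local isometry from $\Omega_{n+1}$ to $\Omega_n$, where each component carries its hyperbolic metric. On $E$, the metric of $\Omega_{n+1}$ exceeds that of $\Omega_n$ by a uniform factor greater than $1$. So $|(g^j)'|\to\infty$ on $E$. At an interior point of $E$ this would contradict Cauchy's estimate.
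\end{proof}

The next lemma is the inductive step.

\begin{lemma}[Adding a prepole]\label{step}
Let $(g,r)$ be admissible and let $W\subset\C$ be an open disk. Let $0<\rho<r$ be such that $g$ has no critical points in $\{\rho\le|z|<r\}$. Then there are $r'>r+1$ and rational maps $G_N$, converging to $g$ locally uniformly in $D(r)$, such that for large $N$:
\begin{itemize}
\item[(1)] the pair $(G_N,r')$ is admissible;
\item[(2)] $|G_N(\zeta)|>r$ for every critical point $\zeta$ of $G_N$ with $\rho\le|\zeta|\le r'$;
\item[(3)] the $G_N$-orbit of some point of $W$ reaches a pole of modulus greater than $r$ without leaving $D(r')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$, $\Phi$ and $H$ be as in Definition \ref{adm}. Put $S=S(g,r)$ and $X_1=\Phi_{t_0}(S)$. Then $X_1$ is compact and has zero area.

\smallskip\noindent
\emph{Step 1: the target.} By Lemma \ref{exit}, there are $z_0\in W$ and $\ell\ge0$ such that $g^j(z_0)\in D(r)$ for $0\le j<\ell$ and $w_0=g^\ell(z_0)\notin D(r)$. Since $g^\ell$ is open, we can move $z_0$ slightly so that $r<|w_0|<\infty$ and $w_0\notin X_1$. Choose a small closed disk $B$ centered at $w_0$ and disjoint from $\overline{D(r)}\cup X_1$, such that every point of $B$ is of the form $g^\ell(z)$ with $z\in W$ and $g^j(z)\in D(r)$ for $0\le j<\ell$.

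Put $r_0=r$. Take $r_1>r+1$ so large that $H$ is supported in $\intr A_1$ and $X_1\cup B\subset\intr A_1$. Fix a smooth function $\kappa$ which is supported in $B$ and equals $1$ near $w_0$.

\smallskip\noindent
\emph{Step 2: the position of the pole.} Apply Proposition \ref{cancel} to $R(t)=H_t(w_0)$, with $\nu(z)=z$ and a small $\varepsilon$. We get a function $\psi$ and a chain, which we write as $h_1,\dots,h_{k-1}$ with $k\ge1$, such that
$$p=\Psi_t(\psi(t))$$
does not depend on $t$. Put $w_1=\psi(t_0)$ and
$$H^{(1)}_t(z)=H_t(z)+\kappa(z)\bigl(\psi(t)-H_t(w_1)\bigr).$$
We have $|w_1-w_0|<\varepsilon$, and the last bracket is $\mathcal O(\varepsilon)$ on $\Lambda$. So for small $\varepsilon$ we have $\kappa(w_1)=1$, and $H^{(1)}$ is a motion supported in $\intr A_1$. It equals $H$ near $X_1$, and $H^{(1)}_t(w_1)=\psi(t)$.

Lemma \ref{transport} now gives motions $H^{(2)},\dots,H^{(k)}$ along the chain. We have $p=\Psi_{t_0}(w_1)\in\intr A_k$, and by \eqref{equiv},
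$$H^{(k)}_t(p)=\Psi_t\bigl(H^{(1)}_t(w_1)\bigr)=p.$$
Put $X_{j+1}=h_j(X_j\cup\partial A_j)$ for $1\le j<k$. Then $X_j$ is a compact subset of $\intr A_j$. Since $w_1\in\intr A_1\setminus X_1$ and each $h_j$ is injective on $A_j$, we have $p\notin X_k$. By Lemma \ref{rigid}, we can change $H^{(k)}$ so that it is the identity near $p$, without changing it near $X_k$.

Add $h_k(z)=z+2Kr_k$ to the chain and put $r'=r_k$. One more application of Lemma \ref{transport} gives a motion $H^{(k+1)}$ supported in $\{|z|>r'\}$. It equals $M_t$ near $h_k(p)$.

\smallskip\noindent
\emph{Step 3: the model.} We have $S\subset D(r_1)$, since $|v|\le|\Phi_{t_0}(v)|<r_1$ for $v\in S$. So the model map $h$ and the maps $G_N$ in \eqref{GN} are defined, and Lemma \ref{glue} applies. Consider the disjoint union of compact sets
$$\widetilde S=S\cup\bigcup_{j=1}^kh_j(\partial A_j)\cup\{h_k(p)\}.$$
Put $\tilde m=m+k$ near $S$, $\tilde m=k-j$ near $h_j(\partial A_j)$, and $\tilde m=0$ near $h_k(p)$. Define
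$$\tilde\xi_i(t,v)=(M_t\circ h)^i(M_t(v)),\qquad\widetilde\Phi_t(v)=\tilde\xi_{\tilde m(v)}(t,v).$$

Let $t\in\Lambda$. For $v\in S$, this orbit agrees with the old one until it reaches $\Phi_t(v)\in\intr A_1$. For $v\in h_j(\partial A_j)$ it starts in $\intr A_{j+1}$, and for $v=h_k(p)$ it starts in $\intr A_{k+1}$. By \eqref{next}, it then passes through the remaining annuli in order. So the inequalities in (a) hold for $\tilde\xi_i$, $\tilde m$ and $r'$. If the orbit visits $A_k$, it does so at a point of $H^{(k)}_t(X_k)$, which is different from $p=H^{(k)}_t(p)$. Hence the points $\tilde\xi_i(t,v)$ with $i<\tilde m(v)$ avoid $Z$ and the poles of $g$.

By (c) and repeated use of \eqref{equiv},
$$\widetilde\Phi_t=H^{(k+1)}_t\circ\widetilde\Phi_{t_0}\quad\text{near }\widetilde S.$$
The map $\widetilde\Phi_{t_0}$ is injective on $\widetilde S$, because $\Phi_{t_0}$ and the maps $h_j|_{A_j}$ are injective, $X_j\cap\partial A_j=\emptyset$, and $p\notin X_k\cup\partial A_k$. It is also locally injective at each point of $\widetilde S$, so it is injective near $\widetilde S$. By compactness, there is a bounded open set $\widetilde V\supset\widetilde S$ such that all these properties hold for $t\in\Lambda$ and $v$ in the closure of $\widetilde V$.

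\smallskip\noindent
\emph{Step 4: the rational maps.} Replace $h$ by $G_N$ in the definition of $\tilde\xi_i$. For $i\le\tilde m(v)$, the resulting functions converge to $\tilde\xi_i$, uniformly for $t$ near $\Lambda$ and $v\in\widetilde V$. Choose an open set $V_1$ with $\widetilde S\subset V_1\Subset\widetilde V$, and let $N$ be large. Then (a) holds for $(G_N,r')$ on $V_1$, and (c) follows from Lemma \ref{perturb}. Since $G_N\to h_k$ uniformly on $\partial D(r')$, Lemma \ref{glue} gives $S(G_N,r')\subset V_1$, and (b) holds as well. This proves (1).

For critical points with $\rho\le|\zeta|\le r'$, the first alternative of Lemma \ref{glue} is excluded. The set in the second alternative lies in $\{|z|>r\}$. This proves (2).

Finally, choose $z_1\in W$ with $g^\ell(z_1)=w_1$ as in Step 1. Then $h^{\ell+k-1}(z_1)=p$, and the earlier points of this orbit lie in $D(r')\setminus Z$. By Hurwitz's theorem, $G_N^{\ell+k-1}$ takes the value $p$ at a point which tends to $z_1$ as $N\to\infty$. Since $p$ is a pole of $G_N$ and $r<|p|<r'$, we get (3).
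\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $W_1,W_2,\dots$ be disks forming a basis of the topology of $\C$. We construct admissible pairs $(g_n,s_n)$, radii $\rho_n<s_n$ and numbers $\varepsilon_n>0$. We write $D_n$ for the closure of $D((\rho_n+s_n)/2)$. Start with $g_0(z)=z+2K$, $s_0=1$, $\rho_0=1/2$ and $\varepsilon_0=1$.

Suppose that stage $n-1$ is complete. Apply Lemma \ref{step} to $(g_{n-1},s_{n-1})$, $W_n$ and $\rho_{n-1}$. Put $(g_n,s_n)=(G_N,r')$, with $N$ so large that the conclusions of the lemma hold and the spherical distance $d$ satisfies
\begin{equation}\label{cauchy}
d(g_n,g_{n-1})<2^{-n}\min\{\varepsilon_0,\dots,\varepsilon_{n-1}\}\quad\text{on } D_{n-1}.
\end{equation}
Choose $\rho_n\in(s_{n-1},s_n)$ so close to $s_n$ that on $\{\rho_n\le|z|<s_n\}$ the map $g_n$ has no poles or critical points and satisfies $|g_n|>s_n$. We also require that the finite orbit in Lemma \ref{step}(3) lies in $D(\rho_n)$. Then $F=g_n$ has the following properties.
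\begin{itemize}
\item[(i)] $|F|>s_n$ on $\partial D(\rho_n)$, and the poles of $F$ in $\overline{D(\rho_n)}$ are simple.
\item[(ii)] $|F(\zeta)|>s_{n-1}$ for every critical point $\zeta$ with $\rho_{n-1}\le|\zeta|\le\rho_n$.
\item[(iii)] For every critical point $\zeta\in\overline{D(\rho_n)}$ there is $j\ge1$ such that, for all $t\in\Lambda$,
$$|F_t(\zeta)|<\dots<|F_t^j(\zeta)|<\infty\quad\text{and}\quad|F_t^j(\zeta)|>s_n.$$
\item[(iv)] The $F$-orbit of some point of $W_n$ contains a pole of modulus greater than $s_{n-1}$.
\end{itemize}
If meromorphic functions converge to $g_n$ uniformly on $D_n$, then their critical points and multiple poles in $\overline{D(\rho_n)}$ can accumulate only at critical points of $g_n$. By continuity, the compactness of $\Lambda$ and Hurwitz's theorem, these functions eventually satisfy (i)--(iv). So there is $\varepsilon_n>0$ such that every holomorphic map $F:\C\to\Ch$ with $d(F,g_n)\le\varepsilon_n$ on $D_n$ is non-constant and satisfies (i)--(iv). This completes stage $n$.

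The disks $D_n$ increase to $\C$. By \eqref{cauchy}, the maps $g_n$ converge locally uniformly to a map $f$ with $d(f,g_n)\le\varepsilon_n$ on $D_n$. Thus $f$ is a non-constant meromorphic function which satisfies (i)--(iv) for every $n\ge1$.

By (iv), $f$ has infinitely many poles and dense prepoles. In particular, it is transcendental. By (i), its poles are simple and it is unbounded on every curve tending to $\infty$, so it has no finite asymptotic values. By (ii), every bounded set contains only finitely many critical values. By (iii), each critical orbit of $f_t$ with $t\in\Lambda$ is defined for all times, and its modulus increases to $\infty$ from the critical value on.
\end{proof}

\section{Escaping critical orbits and stability}

In this section we pass from the parameter $t_0$ to all parameters in $\intr\Lambda$. The argument is the usual one of following a backward orbit holomorphically; compare \cite{MSS,ABF}. We use the $\lambda$-lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS} in the following form.

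\begin{lemma}\label{lambda}
Let $X\subset\Ch$ be dense. Let $\varphi_\lambda:X\to\Ch$, for $\lambda$ in a disk centered at $0$, be injective maps which depend holomorphically on $\lambda$, with $\varphi_0$ the identity. Then each $\varphi_\lambda$ extends to a quasiconformal homeomorphism of $\Ch$.
\end{lemma}

Let $f$ be as in Proposition \ref{main}, let $\Sigma$ be its set of critical values, and let $X$ be its set of prepoles. By Proposition \ref{main}(1), $\Sigma$ is closed and discrete, and
\begin{equation}\label{cover}
f:f^{-1}(\C\setminus\Sigma)\to\C\setminus\Sigma
\end{equation}
is a covering map.

For $x\in X$ of order $n$, we define a holomorphic function $t\mapsto\varphi_t(x)$ on $\intr\Lambda$ such that $\varphi_{t_0}(x)=x$ and $\varphi_t(x)$ is a prepole of order $n$ for $f_t$. If $x$ is a pole, put $\varphi_t(x)=x$. Now let $n\ge1$ and suppose that $\varphi_t(f(x))$ has been defined. By Proposition \ref{main}(2), no critical value of $f_t$ is a prepole of $f_t$. So
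$$M_t^{-1}\bigl(\varphi_t(f(x))\bigr)\in\C\setminus\Sigma\quad\text{for all } t\in\intr\Lambda.$$
As $\intr\Lambda$ is simply connected, this function of $t$ has a unique lift under \eqref{cover} which takes the value $x$ at $t_0$. Let $\varphi_t(x)$ be this lift. Then
\begin{equation}\label{conj}
f_t(\varphi_t(x))=\varphi_t(f(x)).
\end{equation}

Each $\varphi_t$ is injective on $X$. Indeed, suppose that $\varphi_t(x)=\varphi_t(y)$ for some $t$. Then $x$ and $y$ have the same order $n$. If $n=0$, then $x=y$. If $n\ge1$, then $f(x)=f(y)$ by \eqref{conj} and induction. So we have two lifts of the same function which agree at one parameter. They therefore agree everywhere, and $x=y$.

Put $\varphi_t(\infty)=\infty$. The set $X$ is dense by Proposition \ref{main}(3). Given $t\in\intr\Lambda$, we apply Lemma \ref{lambda} along the parameters $t_0+\lambda(t-t_0)$, with $\lambda$ in a disk of radius slightly greater than $1$. It follows that $\varphi_t$ extends to a quasiconformal homeomorphism of $\Ch$. By continuity, \eqref{conj} holds on all of $\C$, so $f_t$ is quasiconformally conjugate to $f$. Moreover, $\varphi_t(X)$ is a dense set of prepoles of $f_t$. Hence the Fatou set of $f_t$ is empty, which proves Theorem \ref{thm1}.

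It remains to find the line field. Let $t$ and $t'$ be distinct points of $\intr\Lambda$. The map $\varphi=\varphi_{t'}\circ\varphi_t^{-1}$ conjugates $f_t$ to $f_{t'}$ and fixes the infinitely many poles of $f$. If it were conformal, it would be the identity, and this would give $f_t=f_{t'}$. So its Beltrami coefficient $\mu$ is non-zero on a set of positive area. Since $f_{t'}$ is holomorphic, $\mu$ is invariant under $f_t$. Thus $\mu/|\mu|$ defines an invariant line field on the subset $\{\mu\ne0\}$ of the Julia set. Together with Proposition \ref{main}, this proves Theorem \ref{thm2}.

\end{document}
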